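# Spin-dependent exotic interactions mediated by bosons of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for spin-dependent fifth forces are interpreted with sixteen two-fermion potentials. Their coefficients have been related to particle couplings for mediators of spin 0 and 1, and for two particular couplings of spin 2. Here the long-range potential is derived for a massive mediator of any integer spin $J$ with the most general local Lorentz-invariant couplings. No expansion in the velocity or in the boson-to-fermion mass ratio is made. Four real constants per fermion suffice for every $J\ge1$. A necessary and sufficient condition is given for a set of sixteen coefficients to come from one boson, together with sum rules that determine its spin. For identical fermions, four static coefficients and $J$ fix the magnitudes of all the others. Published torsion-pendulum limits then constrain the electron–electron potentials $V_{6+7}$, $V_8$ and $V_{14}$ for an arbitrary single mediator, many orders of magnitude more tightly than direct searches at ranges from 2 m to 1 km.

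## I. Introduction

### A. Background

A light boson coupled to fermions can produce forces that depend on their spins and relative velocity. Moody and Wilczek (1984) treated spin-0 exchange. Dobrescu and Mocioiu (2006) showed that rotational invariance allows sixteen potentials $\mathcal V_1,\dots,\mathcal V_{16}$. Fadeev *et al.* (2019) and Cong *et al.* (2025) organized these by the couplings of spin-0 and spin-1 bosons. The latter review compiles the experimental limits and lists mediators of higher spin as an open direction.

### B. Recent developments

The most general treatment known to us is that of Khadka and Flambaum (2026). They derive nonrelativistic potentials for a massive spin-1 boson with vector, axial-vector, tensor and pseudotensor couplings. They also treat a spin-2 boson coupled to the energy–momentum tensor and its axial counterpart. Those two spin-2 couplings generate no $T$-odd potential.

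Experiments meanwhile continue to constrain the velocity-dependent coefficients one at a time (Hunter and Ang, 2014; Ji *et al.*, 2018; Tian *et al.*, 2026). A finite list of models cannot tell us whether these coefficients are independent of the static ones, because some other spin or coupling might evade the static limits.

### C. Goals, scope and structure

We settle this question for the exchange of one massive boson. Our tools come from scattering theory:

- covariant vertices and Legendre-polynomial residues for arbitrary spin (Scadron, 1968; Arkani-Hamed *et al.*, 2021);
- factorization of pole residues (Gell-Mann, 1962; Gribov and Pomeranchuk, 1962);
- separation of rest-frame vertices from Wigner rotations (Chung *et al.*, 2020).

The idea of bounding a product of couplings through limits on its factors is also established (Raffelt, 2012). The new results are the explicit potential for all spins and couplings, the exact description of the coefficients it can produce, and the limits that follow.

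Section II presents the potential, Sec. III the relations among its coefficients, and Sec. IV the limits. The derivation of the potential is in Appendices A–C. We use $\hbar=c=1$ and the metric $(+,-,-,-)$.

## II. Theoretical framework

### A. Approximations and limitations

1. *Interaction.* Two spin-1/2 fermions $X$ and $Y$ exchange one neutral boson of spin $J$ and mass $M$, with $0<M<2\min(m_X,m_Y)$. The interaction is Hermitian, local and Lorentz invariant, has finitely many derivatives, and preserves the fermion species. Neither $P$ nor $T$ invariance is assumed.

2. *Long-range part.* We keep the pole of the Born amplitude at $\mathbf q^2=-M^2$. The remainder expands in derivatives of $\delta(\mathbf r)$ and is not fixed by the on-shell couplings.

3. *Off-shell terms.* An elastic amplitude fixes the potential only up to terms proportional to $\mathbf v\cdot\nabla$. We remove this freedom in the usual way, by working in the Dobrescu–Mocioiu basis. All coefficients and limits refer to that basis.

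4. *Higher spins.* For $J\ge2$ the interaction is an effective one. We make no claim that an ultraviolet completion exists.

### B. Kinematics and operator basis

In the center-of-mass frame, $X$ scatters from $\mathbf p-\mathbf q/2$ to $\mathbf p+\mathbf q/2$, with $\mathbf p\cdot\mathbf q=0$. Define

$$
\Phi(r)=\frac{e^{-Mr}}{4\pi r},\qquad \mathbf n=\frac{i\mathbf q}{M},\qquad \ell=\sqrt{\frac{J(J+1)}2}. \tag{1}
$$

In coordinate space $\mathbf n$ becomes $\nabla/M$ acting on $\Phi$, with $\mathbf r=\mathbf r_X-\mathbf r_Y$. At the pole $\mathbf n^2=1$. For each fermion put $\bar m^2=m^2-M^2/4$ and $E^2=\bar m^2+p^2$, and let

$$
\mathbf v=\frac{E_X+E_Y}{\bar m_X\bar m_Y}\,\mathbf p,\qquad \gamma=\sqrt{1+v^2},\qquad \mathbf N=\mathbf v\times\mathbf n=v\,\mathbf k. \tag{2}
$$

For slow fermions and $M\ll m$, $\mathbf v$ is the relative velocity. The triad $(\hat{\mathbf v},\mathbf n,\mathbf k)$ is orthonormal and right-handed. We write $\sigma_v,\sigma_n,\sigma_k$ for the Pauli matrices along it.

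Table I lists sixteen operators $O_i$, which are linearly independent for $v\neq0$. Acting on $\Phi$, they give the standard potentials with the reference mass set equal to $M$:

- $O_i\Phi=\mathcal V_i$ for $i=1,2,8,11,14$;
- $O_{i\pm j}\Phi=\mathcal V_i\pm\mathcal V_j$;
- $O_3\Phi=-\mathcal V_3$, $O_{15}\Phi=-2\mathcal V_{15}$ and $O_{16}\Phi=2\mathcal V_{16}$.

### C. The potential

At the pole, any interaction of the above kind reduces to four real dimensionless constants $a,b,c,d$ per fermion (Appendix A). For $J\geq1$ all real values occur. For $J=0$ one has $c=d=0$. The constants generalize, in order, the charge, the electric dipole moment, the axial charge and the magnetic moment.

For each fermion define

$$
C=\frac{\bar m^2+Em}{\bar m(E+m)},\qquad S=\frac{Mp}{2\bar m(E+m)},\qquad \Sigma=C\sigma_k+S, \tag{3}
$$

$$
\alpha=a\,(C+S\sigma_k)\pm b\,\sigma_n,\qquad x=c\,\sigma_v\mp d\,\Sigma,\qquad y=c\,\Sigma\pm d\,\sigma_v. \tag{4}
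$$

The upper signs apply to $X$ and the lower signs to $Y$. The long-range potential is (Appendix B)

$$
V=(-1)^{J+1}\,\frac{\bar m_X\bar m_Y}{E_XE_Y}\,R\,\Phi(r), \tag{5}
$$

$$
R=P_J\,\alpha_X\alpha_Y+\frac{vP_J'}{\ell}\,(x_X\alpha_Y-\alpha_Xx_Y)-\frac{(\gamma P_J'+v^2P_J'')\,x_Xx_Y+P_J'\,y_Xy_Y}{\ell^2}. \tag{6}
$$

The Legendre polynomial and its derivatives are evaluated at $\gamma$. For $J=0$ only the first term is present. Equations (5) and (6) are exact in $v$ and $M/m$. In coordinate space, $R$ is first written in terms of the $O_i$, and momenta are ordered symmetrically.

The coefficient of each $O_i$ is analytic in $v^2$ (Appendix C). At low velocity,

$$
V=(-1)^{J+1}\sum_i\big[h_i+O(v^2)\big]\,O_i\,\Phi(r), \tag{7}
$$

with the $h_i$ of Table I. Each is an intrinsic part $\hat h_i$ plus a recoil term. The recoil terms involve

$$
s_X=\frac{M\bar m_Y}{2(\bar m_X+m_X)(\bar m_X+\bar m_Y)}\approx\frac{Mm_Y}{4m_X(m_X+m_Y)}, \tag{8}
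$$

and $s_Y$, defined by $X\leftrightarrow Y$.

**Table I.** Coefficients in Eq. (7), for any $J$ and exact in $M/m$.

| $i$ | $O_i$ | $\hat h_i$ | $h_i-\hat h_i$ |
|---|---|---|---|
| 1 | $1$ | $a_Xa_Y$ | 0 |
| 2 | $\boldsymbol\sigma_X\cdot\boldsymbol\sigma_Y$ | $d_Xd_Y-c_Xc_Y$ | 0 |
| 3 | $(\boldsymbol\sigma_X\cdot\mathbf n)(\boldsymbol\sigma_Y\cdot\mathbf n)$ | $c_Xc_Y-d_Xd_Y-b_Xb_Y$ | 0 |
| 4+5 | $\boldsymbol\sigma_X\cdot\mathbf N$ | $-\ell d_Xa_Y$ | $s_Xh_1+s_Yh_2$ |
| 4−5 | $\boldsymbol\sigma_Y\cdot\mathbf N$ | $-\ell a_Xd_Y$ | $s_Yh_1+s_Xh_2$ |
| 6+7 | $(\boldsymbol\sigma_X\cdot\mathbf v)(\boldsymbol\sigma_Y\cdot\mathbf n)$ | $-\ell c_Xb_Y$ | 0 |
| 6−7 | $(\boldsymbol\sigma_X\cdot\mathbf n)(\boldsymbol\sigma_Y\cdot\mathbf v)$ | $-\ell b_Xc_Y$ | 0 |
| 8 | $(\boldsymbol\sigma_X\cdot\mathbf v)(\boldsymbol\sigma_Y\cdot\mathbf v)$ | $-\frac12\ell^2(c_Xc_Y+d_Xd_Y)$ | $\rho_8$ |
| 9+10 | $\boldsymbol\sigma_X\cdot\mathbf n$ | $b_Xa_Y$ | 0 |
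| 9−10 | $\boldsymbol\sigma_Y\cdot\mathbf n$ | $-a_Xb_Y$ | 0 |
| 11 | $(\boldsymbol\sigma_X\times\boldsymbol\sigma_Y)\cdot\mathbf n$ | $c_Xd_Y+d_Xc_Y$ | 0 |
| 12+13 | $\boldsymbol\sigma_X\cdot\mathbf v$ | $\ell c_Xa_Y$ | $-s_Yh_{11}$ |
| 12−13 | $\boldsymbol\sigma_Y\cdot\mathbf v$ | $-\ell a_Xc_Y$ | $s_Xh_{11}$ |
| 14 | $(\boldsymbol\sigma_X\times\boldsymbol\sigma_Y)\cdot\mathbf v$ | $-\frac12\ell(d_Xb_Y+b_Xd_Y)$ | $\frac12(s_Yh_{9+10}-s_Xh_{9-10})$ |
| 15 | $(\boldsymbol\sigma_X\cdot\mathbf N)(\boldsymbol\sigma_Y\cdot\mathbf n)+(\boldsymbol\sigma_X\cdot\mathbf n)(\boldsymbol\sigma_Y\cdot\mathbf N)$ | $\frac12\ell(d_Xb_Y-b_Xd_Y)$ | $\frac12(s_Yh_{9+10}+s_Xh_{9-10})$ |
| 16 | $(\boldsymbol\sigma_X\cdot\mathbf N)(\boldsymbol\sigma_Y\cdot\mathbf v)+(\boldsymbol\sigma_X\cdot\mathbf v)(\boldsymbol\sigma_Y\cdot\mathbf N)$ | $-\frac14\ell^2(c_Xd_Y-d_Xc_Y)$ | $\rho_{16}$ |

The two remaining recoil terms are

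$$
\begin{aligned}
\rho_8&=-s_Y\hat h_{4+5}-s_X\hat h_{4-5}-s_Xs_Yh_1-\tfrac12(s_X^2+s_Y^2)h_2,\\
\rho_{16}&=\tfrac12(s_Y\hat h_{12+13}+s_X\hat h_{12-13})+\tfrac14(s_X^2-s_Y^2)h_{11}.
\end{aligned} \tag{9}
$$

The $\hat h_i$ can thus be computed from the $h_i$ without knowing $\ell$. Apart from the overall sign, the intrinsic potential for spin $J\ge1$ is the spin-1 potential with $\mathbf v$ replaced by $\ell\mathbf v$.

### D. Comparison with known potentials

Table II translates the usual couplings. It follows from Eq. (A3) and the Gordon identities.

**Table II.** Known couplings for $M\ll m$. Contributions add, and a sign common to both fermions is immaterial. The spin-1 dipole couplings are $g_T+ig_{\tilde T}=v_hC_\psi/\Lambda^2$ in the notation of Cong *et al.* The spin-2 couplings are those of Khadka and Flambaum.

| $J$ | Coupling | Nonzero constants |
|---|---|---|
| 0 | $g_s$ | $a=g_s$ |
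| 0 | $g_p$ | $b=-g_pM/2m$ |
| 1 | $g_V$ | $a=g_V$, $d=g_VM/2m$ |
| 1 | $g_A$ | $c=g_A$ |
| 1 | $g_T$ | $a=g_TM^2/m$, $d=2g_TM$ |
| 1 | $g_{\tilde T}$ | $b=2g_{\tilde T}M$ |
| 2 | $g_2$ | $a=\sqrt{2/3}\,g_2m$, $d=g_2M/\sqrt8$ |
| 2 | $\tilde g_2$ | $c=\tilde g_2m/\sqrt2$ |

Table I then reproduces the static potentials of Cong *et al.* at $r>0$, with the paraphoton potentials obtained as $M\to0$. It also gives their three $V_{4+5}$ terms, $V_8|_{AA}$, $V_{12+13}|_{AV}$ and $V_{14q+15}|_{ps}$.

It likewise reproduces the long-range parts of Eqs. (23), (79), (82), (84) and (86) of Khadka and Flambaum. For example, the spin-2 coefficient of $O_{4+5}\Phi$ is

$$
-h_{4+5}=g_2^Xg_2^Y\,\frac{Mm_Y(3m_X+2m_Y)}{6(m_X+m_Y)}, \tag{10}
$$

which is their spin–orbit term. A spin-2 boson has two further couplings beyond those they consider. One of them, $b$, generates all the $T$-odd potentials by interference with $a$, $c$ and $d$.

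We differ from the arXiv version of Cong *et al.* in two places.

- The $g_A^Xg_V^Y$ coefficient is $h_{16}=-g_A^Xg_V^YM/[8(m_X+m_Y)]$. This agrees with their appendix entry for $f_{16}$, but has the opposite sign to their main-text $V_{16}$ and $V_{11p+16}$.
- Their separate $V_{15}$ for spin-0 exchange is twice the symmetric part of their $V_{14q+15}$. Our result agrees with the latter.

## III. Relations among the potentials

### A. Unlike fermions

For $J\ge1$, Table I can be inverted. With $\mathbf g=(a,b,c,d)^{\mathsf T}$, it is equivalent to $F_J=\mathbf g_X\mathbf g_Y^{\mathsf T}$, where

$$
F_J=\begin{pmatrix}
h_1&-h_{9-10}&-\dfrac{\hat h_{12-13}}{\ell}&-\dfrac{\hat h_{4-5}}{\ell}\\[2mm]
h_{9+10}&-h_2-h_3&-\dfrac{h_{6-7}}{\ell}&-\dfrac{\hat h_{14}+\hat h_{15}}{\ell}\\[2mm]
\dfrac{\hat h_{12+13}}{\ell}&-\dfrac{h_{6+7}}{\ell}&-\dfrac{h_2}{2}-\dfrac{\hat h_8}{\ell^2}&\dfrac{h_{11}}{2}-\dfrac{2\hat h_{16}}{\ell^2}\\[2mm]
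-\dfrac{\hat h_{4+5}}{\ell}&\dfrac{\hat h_{15}-\hat h_{14}}{\ell}&\dfrac{h_{11}}{2}+\dfrac{2\hat h_{16}}{\ell^2}&\dfrac{h_2}{2}-\dfrac{\hat h_8}{\ell^2}
\end{pmatrix}. \tag{11}
$$

The map from the sixteen $h_i$ to $F_J$ is a linear bijection. A real matrix is an outer product exactly when its rank is at most one, and every real $\mathbf g$ is realized by a local interaction. Therefore:

> *Sixteen coefficients $h_i$ arise from the exchange of one boson of mass $M$ and spin $J\ge1$ between unlike fermions if and only if $F_J$ has rank at most one.*

A single boson thus populates only a seven-dimensional subset of the sixteen-dimensional space of coefficients.

Put $z=c+id$. Table I gives

$$
-h_2+ih_{11}=z_Xz_Y,\qquad -2\hat h_8+4i\hat h_{16}=\ell^2z_Xz_Y^*,
$$

$$
\hat h_{12+13}-i\hat h_{4+5}=\ell z_Xa_Y,\qquad \hat h_{12-13}+i\hat h_{4-5}=-\ell a_Xz_Y.
$$

Eliminating the couplings yields two sum rules:

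$$
\sqrt{4\hat h_8^2+16\hat h_{16}^2}=\frac{J(J+1)}2\sqrt{h_2^2+h_{11}^2}, \tag{12}
$$

$$
(\hat h_{12+13}-i\hat h_{4+5})(\hat h_{12-13}+i\hat h_{4-5})=\frac{J(J+1)}2\,h_1\,(h_2-ih_{11}). \tag{13}
$$

Either one determines $J$ when its static factor is nonzero. Static measurements alone cannot distinguish spins $J\ge1$ of the same parity, since the static $h_i$ do not contain $\ell$.

### B. Identical fermions

For $X=Y$, the criterion becomes that $F_J$ be symmetric, positive semidefinite and of rank at most one. In particular $h_{15}=h_{16}=0$. Define

$$
\beta=-(h_2+h_3),\qquad \zeta=\sqrt{h_2^2+h_{11}^2}.
$$

Since $-h_2+ih_{11}=z^2$, the four static coefficients $h_1,h_2,h_3,h_{11}$ give

$$
a^2=h_1,\qquad b^2=\beta,\qquad c^2=\tfrac12(\zeta-h_2),\qquad d^2=\tfrac12(\zeta+h_2). \tag{14}
$$

The remaining coefficients follow:

$$
\begin{aligned}
\hat h_8&=-\tfrac12\ell^2\zeta, & h_{9+10}^2&=h_1\beta,\\
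h_{6+7}^2&=\tfrac12\ell^2\beta(\zeta-h_2), & \hat h_{14}^2&=\tfrac12\ell^2\beta(\zeta+h_2),\\
\hat h_{12+13}^2&=\tfrac12\ell^2h_1(\zeta-h_2),\qquad & \hat h_{4+5}^2&=\tfrac12\ell^2h_1(\zeta+h_2).
\end{aligned} \tag{15}
$$

Hence *no single massive boson, of any spin and with any couplings, produces a velocity-dependent potential between identical fermions without also producing a static one*. Through Eq. (14) and Table I, static limits for the pairs $XX$ and $YY$ also bound all sixteen coefficients for $XY$.

Two inequalities are convenient in applications:

$$
|h_{6+7}|\le\ell\sqrt{\beta\zeta},\qquad |\hat h_{14}|\le\tfrac12\ell\sqrt{h_3^2+h_{11}^2}. \tag{16}
$$

The first follows from $c^2\le\zeta$ and is saturated at $d=0$. For the second, use $b^2=c^2-d^2-h_3$ and $h_{11}=2cd$:

$$
b^2d^2=\tfrac14(h_3^2+h_{11}^2)-\big(d^2+\tfrac12h_3\big)^2 .
$$

It is saturated at $d^2=-h_3/2$.

All three static spin–spin potentials are needed. The choice $b^2=c^2$, $d=0$ cancels $V_3$ and $V_{11}$ but leaves $V_{6+7}$. The choice $c^2=d^2$, $b=0$ cancels $V_2$ and $V_3$ but leaves $V_8$.

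### C. Several bosons

The single-boson hypothesis cannot be dropped. Every $4\times4$ matrix is a sum of four outer products. Four degenerate bosons of any one spin $J\ge1$ can therefore produce any sixteen coefficients for unlike fermions. For identical fermions, two degenerate bosons of the same spin with $a=b=0$ and couplings $z$ and $iz$ cancel every static potential and leave $\hat h_8=-\ell^2|z|^2$.

A positivity condition survives for identical fermions if the spins are all even or all odd. Sum the coefficients over the bosons of a given mass. The Hermitian matrix

$$
H=\begin{pmatrix}
h_1&h_{9+10}&\hat h_{12+13}-i\hat h_{4+5}\\
h_{9+10}&-h_2-h_3&-h_{6+7}-i\hat h_{14}\\
\hat h_{12+13}+i\hat h_{4+5}&-h_{6+7}+i\hat h_{14}&-2\hat h_8
\end{pmatrix} \tag{17}
$$

is then positive semidefinite. Indeed, each boson contributes $\xi_j^*\xi_k$ to $H_{jk}$, with $\xi=(a,b,\ell z)$, and the sign in Eq. (7) is common to all of them. The $2\times2$ minors give inequalities that contain no reference to $J$:

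$$
\hat h_{4+5}^2+\hat h_{12+13}^2\le2h_1|\hat h_8|,\qquad h_{6+7}^2+\hat h_{14}^2\le2|h_2+h_3|\,|\hat h_8|. \tag{18}
$$

## IV. Limits on velocity-dependent potentials

### A. Static input

To allow for cancellations, we need limits that hold for all three static spin–spin potentials at once. Heckel *et al.* (2013) provide these for electrons. For $M\le0.1\ \mu$eV and an arbitrary linear combination of the three potentials, their $1\sigma$ limits are

$$
(g_P^e)^2\le5.6\times10^{-16},\qquad (g_A^e)^2\le9.8\times10^{-40},\qquad |g_V^eg_A^e|\le1.2\times10^{-28}. \tag{19}
$$

These parameters label the dipole–dipole, spin-dot-spin and spin-cross-spin potentials. In the normalization of Cong *et al.*, which we adopt for them, they multiply $(M/2m_e)^2O_3\Phi$, $O_2\Phi$ and $(M/m_e)O_{11}\Phi$, up to signs.

Let $L=\lambda/(1\ \mathrm m)\ge2$, where $\lambda=1/M$. Then $M/m_e=3.86\times10^{-13}/L$, and

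$$
|h_2|\le9.8\times10^{-40},\qquad |h_3|\le\frac{2.1\times10^{-41}}{L^2},\qquad |h_{11}|\le\frac{4.7\times10^{-41}}{L}. \tag{20}
$$

We treat these as simultaneous bounds. We have not refitted the data and assign no joint confidence level.

Like the experimental analyses, we treat the polarized electrons as free. This requires $\ell v_e\ll1$, where $v_e$ is their orbital speed.

We also assume $|a_e|<10^{-10}$. A larger value would give a force between neutral bodies more than $10^{16}$ times gravity, unless nuclear couplings cancel it. That exception, which includes a kinetically mixed photon, is outside the scope of the limits below.

### B. $e$–$e$

The direct searches use

$$
V_6=f_6\,\frac{M}{m_e}(O_{6+7}+O_{6-7})\Phi,\qquad V_8=f_8\,O_8\Phi,\qquad V_{14}=f_{14}\,O_{14}\Phi. \tag{21}
$$

Equation (20) gives $\zeta\le9.81\times10^{-40}$ and $\beta\le9.86\times10^{-40}$. With $s_e=M/8m_e$, the recoil terms in $h_8$ and $h_{14}$ are below 1% of the bounds that follow. For a single boson of spin $J\ge1$ and $\lambda\ge2$ m, Eqs. (15) and (16) then yield

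$$
\begin{aligned}
|f_6|&\le2.6\times10^{-27}\,\ell\,L,\\
|f_8|&\le5.0\times10^{-40}\,\ell^2,\\
|f_{14}|&\le2.5\times10^{-41}\,\ell/L.
\end{aligned} \tag{22}
$$

For $J=0$, $f_6$ vanishes and the other two coefficients consist of recoil terms only.

### C. Comparison with direct searches

Below about 1 km, and in the range of Eq. (22), the leading direct searches known to us are those of Ji *et al.* (2018) for $V_6$ and $V_8$ and of Tian *et al.* (2026) for $V_{14}$. The long-range sensitivities quoted below are our order-of-magnitude estimates from their tabulated results.

Tian *et al.* obtain $|f_{14}|\le2.34\times10^{-23}$ at $\lambda=1.6$ cm, with source and sensor a few centimeters apart. This corresponds to about $10^{-24}$ at long range.

Ji *et al.* tabulate $f_{16}=(4.0\pm1.9\pm0.5)\times10^{-8}$ at $\lambda=1.1$ m, for a source moving at about 4 m/s at a distance $r\approx0.7$ m. The same energy resolution corresponds to $f_6\sim f_{16}v\sim10^{-15}$ and $f_8\sim f_{16}/(m_er)\sim10^{-19}$.

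For $J=1$ and $\lambda=2$ m, Eq. (22) is stronger by roughly 11, 20 and 17 orders of magnitude for $f_6$, $f_8$ and $f_{14}$. At 1 km the gain for $f_6$ is still about 8 orders. For higher spin the gains fall only by a factor $\ell$ or $\ell^2$.

Cong *et al.* already observed that static terms usually dominate for the couplings they consider. Equation (22) shows that neither a higher spin nor a tuning of one boson's couplings evades this. Direct searches keep the advantage of not assuming a single mediator.

## V. Conclusion and outlook

### A. Summary

Equations (5) and (6) give the long-range potential between spin-1/2 fermions for every massive mediator under the assumptions of Sec. II.A. At low velocity the sixteen coefficients are the entries of a $4\times4$ matrix, and single-boson exchange is equivalent to this matrix having rank at most one. For identical fermions, the static potentials and the spin determine the velocity-dependent ones up to signs, which leads to the limits (22).

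### B. Future directions

*a. Joint static fits.* Simultaneous limits on $V_2$, $V_3$ and $V_{11}$ for nucleons, and at shorter ranges, would extend Eq. (22) to those cases with no further theory.

*b. Identifying a mediator.* If a force is found, Eq. (11) tests whether one boson is responsible, and Eqs. (12) and (13) measure its spin. Velocity-dependent measurements are indispensable for the second task.

*c. Cases not treated.* Contact terms, massless mediators of helicity two or more, and box diagrams with two exchanged bosons lie outside this analysis.

## Appendix A: The general vertex

Any free field of a massive spin-$J$ particle can be written as a differential operator acting on any other (Weinberg, 1995, Sec. 5.7). For the pole term we may therefore take

$$
\mathcal L=\phi^{\mu_1\dots\mu_J}\,T_{\mu_1\dots\mu_J},
$$

where $T$ is a Hermitian fermion bilinear and $\phi$ is symmetric, and traceless and transverse on shell.

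At the pole, the numerator of the propagator is the polarization sum $(-1)^J\Pi$. Here $\Pi$ projects onto symmetric traceless tensors in the three-dimensional space orthogonal to $q$. Such a tensor is determined by its contractions with $\varepsilon^{\mu_1}\cdots\varepsilon^{\mu_J}$ for null $\varepsilon$ orthogonal to $q$. It therefore suffices to find

$$
\Gamma(\varepsilon)=\varepsilon^{\mu_1}\cdots\varepsilon^{\mu_J}\langle p'|T_{\mu_1\dots\mu_J}|p\rangle .
$$

Take $q=p'-p$ real and spacelike, and work in the Breit frame. There $q=(0,Q\hat{\mathbf q})$ and $\varepsilon=\varepsilon^0(1,\hat{\mathbf e})$, with $\hat{\mathbf e}\perp\hat{\mathbf q}$. Expand the $2\times2$ spin matrix $\Gamma$ along the triad $(\hat{\mathbf q},\hat{\mathbf e},\hat{\mathbf q}\times\hat{\mathbf e})$. All such triads are related by rotations, so the coefficients depend only on $Q$:

$$
\Gamma=(\varepsilon^0)^J\big[A_1+iA_2\,\boldsymbol\sigma\cdot\mathbf q+A_3\,\boldsymbol\sigma\cdot\hat{\mathbf e}+iA_4\,\boldsymbol\sigma\cdot(\mathbf q\times\hat{\mathbf e})\big]. \tag{A1}
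$$

For $J=0$ there is no $\hat{\mathbf e}$, and $A_3=A_4=0$.

A rotation by $\pi$ about $\hat{\mathbf e}$ reverses $\mathbf q$ and shows that the $A_j$ are even in $Q$. For a local vertex they are therefore analytic in $Q^2$ for $Q^2>-4m^2$. Hermiticity gives $\Gamma(\mathbf q)^\dagger=\Gamma(-\mathbf q)$, so the $A_j$ are real for $Q^2>0$. By analyticity they are also real at $Q^2=-M^2$.

To write this covariantly, let $u=(p+p')/2\bar m$ with $\bar m^2=m^2+Q^2/4$. Let $U,U'$ be the Dirac spinors, and define

$$
\mathcal S=\frac{\bar U'U}{2\bar m},\qquad \mathcal P=\bar U'i\gamma_5U,\qquad \mathcal A^\mu=\frac{\bar U'\gamma^\mu\gamma_5U}{2\bar m},\qquad \mathcal D^\mu=\bar U'\gamma^\mu U-2m\,\mathcal S\,u^\mu. \tag{A2}
$$

In the Breit frame $\mathcal S=1$, $\mathcal P=-i\boldsymbol\sigma\cdot\mathbf q$ and $\mathcal D=(0,i\boldsymbol\sigma\times\mathbf q)$. Also $\mathcal A=(0,\boldsymbol\sigma)$ up to a multiple of $q$. These are the four structures of Eq. (A1). At the pole, in any frame, we thus have

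$$
\Gamma=\frac{2\bar m}{\sqrt{\kappa_J}}\Big[\alpha+\frac1\ell\,w\cdot\frac{\partial}{\partial u}\Big](\varepsilon\cdot u)^J,\qquad
\alpha=a\,\mathcal S-\frac bM\,\mathcal P,\qquad w=c\,\mathcal A+\frac dM\,\mathcal D, \tag{A3}
$$

with $\kappa_J=J!/(2J-1)!!$ and real $a,b,c,d$. The $w$ term is absent for $J=0$.

Conversely, let $D^\mu=\frac i2\overleftrightarrow\partial{}^\mu$, which produces the factor $\bar mu^\mu$. The Hermitian operators

$$
\bar\psi D^J\psi,\qquad \bar\psi\,i\gamma_5D^J\psi,\qquad \bar\psi\gamma^\mu\gamma_5D^{J-1}\psi,\qquad \bar\psi\gamma^\mu D^{J-1}\psi
$$

give, respectively, $a$ alone, $b$ alone, $c$ alone, and a combination of $a$ and $d$ with $d\ne0$. Real linear combinations of them realize every $(a,b,c,d)$.

## Appendix B: The exact potential

For fermion $X$ in the center-of-mass frame, multiplication of the spinors in the Dirac representation gives

$$
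\begin{aligned}
\bar U'U&=\frac{2(\bar m^2+Em)-i\boldsymbol\sigma\cdot(\mathbf q\times\mathbf p)}{E+m},\qquad \bar U'i\gamma_5U=-i\boldsymbol\sigma\cdot\mathbf q,\\
\bar U'\boldsymbol\gamma U&=2\mathbf p+i\boldsymbol\sigma\times\mathbf q,\qquad \bar U'\gamma^0\gamma_5U=2\boldsymbol\sigma\cdot\mathbf p,\\
\bar U'\boldsymbol\gamma\gamma_5U&=\frac{2(\bar m^2+Em)\boldsymbol\sigma+2\mathbf p(\boldsymbol\sigma\cdot\mathbf p)-\frac12\mathbf q(\boldsymbol\sigma\cdot\mathbf q)-i\,\mathbf q\times\mathbf p}{E+m}.
\end{aligned} \tag{B1}
$$

Continue to $i\mathbf q=M\mathbf n$ at fixed $\mathbf p$, and introduce the four-vectors

$$
u_{X,Y}=\frac{(E,\pm p\hat{\mathbf v})}{\bar m},\qquad e_{X,Y}=\frac{(\pm p,E\hat{\mathbf v})}{\bar m},\qquad k=(0,\mathbf k).
$$

The quantities in Eq. (3) satisfy

$$
C^2-S^2=1,\qquad 2mpC-MES=2\bar mp,\qquad MEC-2mpS=M\bar m.
$$

The Dirac equation makes $\mathcal D$ orthogonal to $u$ and $q$, so its spatial components determine it. Dropping the part of $\mathcal A$ along $q$, we obtain

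$$
\mathcal S=C+S\sigma_k,\qquad \mathcal P=\mp M\sigma_n,\qquad \mathcal A=\sigma_v\,e+\Sigma\,k,\qquad \mathcal D=\pm M(\sigma_v\,k-\Sigma\,e). \tag{B2}
$$

The lower signs, for $Y$, follow from $\mathbf p\to-\mathbf p$ and $\mathbf q\to-\mathbf q$. Thus $\alpha$ is as in Eq. (4), and $w=x\,e+y\,k$.

The addition theorem for spherical harmonics is the polynomial identity

$$
u^{\otimes J}\cdot\Pi\cdot u'^{\otimes J}=\kappa_J\,(u^2u'^2)^{J/2}\,P_J\!\left(\frac{u\cdot u'}{\sqrt{u^2u'^2}}\right), \tag{B3}
$$

valid in three dimensions for any signature. Apply the differential operator of Eq. (A3) to each argument. Since $w\cdot u=0$ at each vertex, the derivatives of $u_X^2$ and $u_Y^2$ vanish. The contraction of the two vertices is then $4\bar m_X\bar m_YR$, with

$$
R=P_J\alpha_X\alpha_Y+\frac{P_J'}{\ell}\big(\alpha_Y\,w_X\!\cdot u_Y+\alpha_X\,w_Y\!\cdot u_X\big)+\frac{P_J'\,w_X\!\cdot w_Y+P_J''\,(w_X\!\cdot u_Y)(w_Y\!\cdot u_X)}{\ell^2}. \tag{B4}
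$$

The nonzero scalar products are

$$
u_X\cdot u_Y=-e_X\cdot e_Y=\gamma,\qquad e_X\cdot u_Y=-e_Y\cdot u_X=v,\qquad k^2=-1.
$$

They turn Eq. (B4) into Eq. (6).

The pole term of the amplitude is $\mathcal M=(-1)^J4\bar m_X\bar m_YR/(\mathbf q^2+M^2)$. The Born relation $\tilde V=-\mathcal M/(4E_XE_Y)$ then gives Eq. (5).

## Appendix C: Reduction to the sixteen operators

Using $(\gamma-1)/v^2=1/(\gamma+1)$, rewrite Eq. (6) as

$$
\begin{aligned}
R={}&P_J\,\alpha_X\alpha_Y+\frac{P_J'}{\ell}(vx_X\alpha_Y-\alpha_Xvx_Y)-\frac{P_J'}{\ell^2}(x_Xx_Y+y_Xy_Y)\\
&-\frac1{\ell^2}\Big(\frac{P_J'}{\gamma+1}+P_J''\Big)\,vx_X\,vx_Y .
\end{aligned} \tag{C1}
$$

We have $P_J(1)=1$, $P_J'(1)=\ell^2$ and $P_J''(1)=\ell^2(\ell^2-1)/2$. At $v=0$ the four scalar prefactors, with their signs, are therefore $1$, $\ell$, $-1$ and $-\ell^2/2$.

Orthonormality of the triad gives $v^2\sigma_{Xv}\sigma_{Yv}=O_8$ and

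$$
\begin{aligned}
v^2\sigma_{Xk}\sigma_{Yk}&=v^2(O_2-O_3)-O_8,\\
2v^2\sigma_{Xk}\sigma_{Yv}&=O_{16}+v^2O_{11},\qquad 2v^2\sigma_{Xv}\sigma_{Yk}=O_{16}-v^2O_{11},\\
2v\,\sigma_{Xn}\sigma_{Yk}&=O_{15}+O_{14},\qquad 2v\,\sigma_{Xk}\sigma_{Yn}=O_{15}-O_{14}.
\end{aligned} \tag{C2}
$$

For each fermion, $S/v$ and $C$ are analytic in $v^2$, with $S=sv+O(v^3)$ and $C=1+s^2v^2/2+O(v^4)$. Below, $\simeq$ means that terms $O(v^2)$ are dropped from the coefficient of each $O_i$.

The first, second and fourth terms of Eq. (C1) contain no inverse powers of $v$:

$$
\begin{aligned}
\alpha_X\alpha_Y\simeq{}&a_Xa_Y(O_1+s_XO_{4+5}+s_YO_{4-5}-s_Xs_YO_8)-b_Xb_YO_3\\
&+b_Xa_Y\big[O_{9+10}+\tfrac12s_Y(O_{15}+O_{14})\big]-a_Xb_Y\big[O_{9-10}+\tfrac12s_X(O_{15}-O_{14})\big],\\[1mm]
vx_X\alpha_Y\simeq{}&c_Xa_Y(O_{12+13}+\tfrac12s_YO_{16})-c_Xb_YO_{6+7}\\
&-d_Xa_Y(O_{4+5}-s_YO_8)+\tfrac12d_Xb_Y(O_{15}-O_{14}),\\[1mm]
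\alpha_Xvx_Y\simeq{}&a_Xc_Y(O_{12-13}+\tfrac12s_XO_{16})+b_Xc_YO_{6-7}\\
&+a_Xd_Y(O_{4-5}-s_XO_8)+\tfrac12b_Xd_Y(O_{15}+O_{14}),\\[1mm]
vx_X\,vx_Y\simeq{}&(c_Xc_Y+d_Xd_Y)O_8+\tfrac12(c_Xd_Y-d_Xc_Y)O_{16}.
\end{aligned} \tag{C3}
$$

For the third term, write $A+iB=z_Xz_Y$. Then, exactly,

$$
x_Xx_Y+y_Xy_Y=A(\sigma_{Xv}\sigma_{Yv}+\Sigma_X\Sigma_Y)+B(\sigma_{Xv}\Sigma_Y-\Sigma_X\sigma_{Yv}).
$$

Inverse powers of $v$ now occur only as $(1-C_XC_Y)O_8/v^2$ and $(C_Y-C_X)O_{16}/2v^2$. Both have coefficients analytic in $v^2$, and

$$
\begin{aligned}
x_Xx_Y+y_Xy_Y\simeq{}&A\big[O_2-O_3+s_YO_{4+5}+s_XO_{4-5}-\tfrac12(s_X^2+s_Y^2)O_8\big]\\
&+B\big[-O_{11}+s_YO_{12+13}-s_XO_{12-13}+\tfrac14(s_Y^2-s_X^2)O_{16}\big].
\end{aligned} \tag{C4}
$$

Inserting Eqs. (C3) and (C4) into Eq. (C1) gives Table I and Eq. (9). The energy factor in Eq. (5) is $1+O(v^2)$ and does not change the $h_i$.
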